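\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cb}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}\newcommand{\cm}{\mathcal M}\newcommand{\cp}{\mathcal P}
\newcommand{\calr}{\mathcal R}\newcommand{\ct}{\mathcal T}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}\newcommand{\Ee}{\mathbb E}\newcommand{\Ll}{\mathbb L}
\newcommand{\Tt}{\mathbb T}\newcommand{\Ss}{\mathbb S}\newcommand{\bS}{\mathbf S}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\noindent{\bf\large Polish topologies for flows, right processes, and multiplicative $L^p$-semigroups}

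\vspace{6mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Beznea, Bezzarga, and C\^impean showed that every semi-dynamical system is separately continuous in a suitable Lusin topology. We prove that, after adding a polar set, it is jointly continuous in a Polish topology. This is the deterministic case of a theorem which identifies the right processes that become Feller processes on a Polish space in the same way; all Hunt processes are among them. We characterize the flows for which no point has to be added, and we show by an example that the Becker--Kechris theorem fails for semi-dynamical systems. We remove all topological hypotheses from the construction of a Markov process driven by a commuting flow. Finally, we realize every multiplicative Markovian $L^p$-semigroup by a proper flow on the original space, with a locally compact topology for which the measure is Radon.}

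\section{Introduction}

A well posed differential equation has solutions which depend continuously on time and on the initial point, and its phase space is usually a complete metric space. The probabilistic counterpart is a Feller transition function on a Polish space. We ask how much of this structure can be recovered when the dynamics is given only on a measurable space.

Our starting point is the work \cite{BBC} of Beznea, Bezzarga, and C\^impean. Its first main result (Theorem 2.4 there) provides, for a semi-dynamical system $\Phi$ on a Lusin measurable space $E$, a Lusin topology in which $\Phi_t(x)$ is continuous in $t$ and continuous in $x$. Its second main result (Theorem 4.1) concerns the process
\begin{equation}\label{eq:driven}
X^\Phi_t=\Phi_t(X_t),\quad t\geqslant0,
\end{equation}
where $X$ is a right process with a Feller type property and $\Phi$ is a jointly continuous flow commuting with $X$. The third one (Theorem 5.3) realizes a multiplicative semigroup of Markovian contractions on $L^p(E,\mu)$ by a continuous flow on a larger Lusin space. We strengthen all three, the emphasis being on the first.

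For groups the topological question is settled: a Borel action of a Polish group is continuous in some Polish topology, by Becker and Kechris \cite{BK}; see \cite{Wa} for $\R$. For semiflows, McClendon \cite{Mc} pointed out that two distinct points having the same image at all positive times obstruct a continuous model. This cannot happen for a semi-dynamical system. We find a second obstruction, which comes from completeness.

For Markov processes the classical tool is the compactification of Ray and Knight \cite{Ra,Kn,GS,Sh}. It makes the resolvent preserve continuous functions, but in general not the semigroup, and the added set need not be polar. Keeping only the points from which the process starts normally and enters $E$ at once, one gets the saturation $E_1$ of $E$, which is known to be a Lusin space \cite{BB,BBR,BCR}. As far as we know, it has not been shown that $E_1$ carries a Polish topology adapted to the process. In the opposite direction, a Feller transition function on a Polish space need not come from a right process \cite{BCR2}.

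The paper is organized as follows.

In Section \ref{sec2} we prove the main result, Theorem \ref{thm:main}. The saturation of any right process has a Polish topology in which the resolvent preserves the bounded continuous functions. The transition function can be made jointly continuous if and only if, for each starting point and each $t>0$, $X_t$ is a.s.\ determined by the strict past.

Section \ref{sec3} is devoted to flows. Theorem \ref{thm:flow} makes every semi-dynamical system jointly continuous on the Polish space $E_1$. Theorem \ref{thm:crit} gives a necessary and sufficient condition for $E$ itself to carry such a topology. It holds when the maps $\Phi_t$ are injective (Corollary \ref{cor:inj}) and fails for the shift on two-valued step functions (Proposition \ref{prop:zeno}). So the polar set cannot be avoided.

In Section \ref{sec4} we show that commutation alone makes \eqref{eq:driven} a right (resp.\ Hunt) process, and that the martingale problem for the sum of the two generators is well posed.

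Theorem \ref{thm:Lp} in Section \ref{sec5} treats multiplicative $L^p$-semigroups. The space is not enlarged, the topology is locally compact, and the operators need not be contractions. Two technical lemmas are proved in the Appendix.

\section{Right processes and Feller transition functions on Polish spaces}\label{sec2}

\paragraph{Compatible topologies.}
Let $(E,\cb)$ be a Lusin (i.e., standard Borel) measurable space. We write $b\cb$ for the bounded measurable functions, $bp\cb$ for the positive ones among them, and $bC$ for bounded continuous functions. A topology on $E$ is \emph{compatible} if it is a metrizable Lusin topology with Borel $\sigma$-algebra $\cb$. The set of probabilities on $E$, with the weak topology given by a topology $\tau$, is denoted by $\cp(E,\tau)$. If $\tau$ is Polish then so is $\cp(E,\tau)$, and its topology is generated by countably many maps $\xi\mapsto\xi(g_k)$ with $0\leqslant g_k\in bC(E,\tau)$; see \cite[\S17.E]{Ke}.

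An injective measurable map between Lusin spaces is an isomorphism onto a measurable subset, and any two uncountable Lusin measurable spaces are isomorphic \cite[\S15]{Ke}. In particular, a countable subset of $b\cb$ which separates the points generates a compatible topology.

The first lemma is an iteration of Kuratowski's change of topology; it is proved in Appendix (A.1).

\begin{lem}\label{lem:top}
Given countably many functions $f_k\in b\cb$ and Markovian kernels $N_k$ on $E$, there is a compatible Polish topology $\tau$ such that each $f_k$ is continuous and each $N_k$ maps $bC(E,\tau)$ into itself.
\end{lem}

\paragraph{Right processes.}
By a \emph{right process} $X=(\Omega,\cf,\cf_t,X_t,\Pp^x)$ we mean a Borel right process: it is normal and strong Markov for the usual right continuous augmented filtration, its transition function $\Tt=(T_t)_{t\geqslant0}$ consists of kernels on $(E,\cb)$, and its paths are a.s.\ right continuous in a compatible topology. Only the last requirement involves the topology. It is a \emph{Hunt process} if, in addition, it has left limits in $E$ and is quasi-left continuous. We assume $T_t1=1$; a cemetery, if there is one, is counted as a state. The resolvent is $U_\alpha=\int_0^\infty e^{-\alpha t}T_t\d t$.

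We call $\Tt$ \emph{Feller} for a given topology if
$$(t,x)\longmapsto T_tf(x)\ \text{ is continuous on }[0,\infty)\times E\ \text{ for every }f\in bC(E).$$
The following condition makes no reference to a topology:
\begin{enumerate}
\item[(C)] For all $x\in E$ and $t>0$, $X_t$ is $\Pp^x$-a.s.\ equal to a $\sigma(X_s:s<t)$-measurable random variable.
\end{enumerate}
It holds if $X$ is continuous in probability, hence for every Hunt process. It also holds for every deterministic process.

The next lemma uses standard arguments from the theory of Ray processes and of regular potentials (cf.\ \cite{Sh}); a full proof is given in Appendix (A.2).

\begin{lem}\label{lem:pot}
Let $X$ be a right process and let $u_k=U_1g_k$, $g_k\in bp\cb$, $k\geqslant1$, separate the points of $E$. Let $\ct$ be the topology generated by the $u_k$, and $\calr$ the smallest min-stable convex cone containing $1$ and all $u_k$. Then:
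\begin{enumerate}
\item[(i)] $X$ is a right process for $\ct$. If $X$ is a Hunt process, then it is a Hunt process for $\ct$.
\item[(ii)] If {\rm(C)} holds, then $t\mapsto T_tf(x)$ is continuous for all $x\in E$ and $f\in bC(E,\ct)$.
\item[(iii)] If the conclusion of {\rm(ii)} holds and $U_\alpha u$ is $\ct$-continuous for all $u\in\calr$ and $\alpha>0$, then $\Tt$ is Feller for $\ct$.
\end{enumerate}
\end{lem}

\paragraph{The saturation.}
Let $\cm$ be the convex set of $1$-excessive probabilities,
$$\cm:=\{\xi\text{ probability on }E:\ \alpha\,\xi U_{1+\alpha}\leqslant\xi\text{ for all }\alpha>0\}.$$
The \emph{saturation} $E_1$ is the set of extreme points of $\cm$. (The usual normalization by the energy functional reduces to $\xi(E)=1$, because $1=U_11$.) We use the following known facts; see \cite{BB}, \cite{BBR}, and the Appendix of \cite{BCR}, in particular Theorem 3.15 there.
\begin{enumerate}
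\item[(S1)] The map $x\mapsto\delta_xU_1$ embeds $E$ into $E_1$. There is a $\sigma$-algebra $\cb_1$ such that $(E_1,\cb_1)$ is a Lusin measurable space, $E\in\cb_1$, and $\cb_1|_E=\cb$.
\item[(S2)] There is a right process $X^1$ on $(E_1,\cb_1)$ whose resolvent is given by
\begin{equation}\label{eq:sat}
U^1_\alpha f(\xi)=\xi\bigl(f|_E+(1-\alpha)U_\alpha(f|_E)\bigr),\quad \xi\in E_1,\ f\in b\cb_1 .
\end{equation}
\item[(S3)] Started in $E$, $X^1$ has the law of $X$. The set $E_1\setminus E$ is polar: from every starting point, a.s.\ $X^1_t\in E$ for all $t>0$.
\end{enumerate}
We denote by $\Tt^1$ the transition function of $X^1$. Here is our main result.

\begin{thm}\label{thm:main}
Let $X$ be a right process on $(E,\cb)$ and let $\mathcal H\subset b\cb_1$ be countable. There exists a compatible Polish topology $\ct$ on $E_1$ with the following properties.
\begin{enumerate}
\item[(i)] $X^1$ is a right process for $\ct$, and $U^1_\alpha f$ is continuous for all $f\in bC(E_1)\cup\mathcal H$ and $\alpha>0$. If $X$ is a Hunt process, then it is a Hunt process for $\ct|_E$.
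\item[(ii)] The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ satisfies {\rm(C)};
\item[(b)] $\Tt^1$ is Feller on the Polish space $(E_1,\ct)$;
\item[(c)] $\Tt$ is Feller for some compatible topology on $E$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tau$ be the Polish topology on $E$ given by Lemma \ref{lem:top} for the functions $h|_E$, $h\in\mathcal H$, and the kernels $\alpha U_\alpha$ with $\alpha>0$ rational. Since $\alpha\mapsto U_\alpha$ is norm continuous, every $U_\alpha$ preserves $bC(E,\tau)$. The inequalities defining $\cm$ may be tested on positive functions from $bC(E,\tau)$, so $\cm$ is closed in $\cp(E,\tau)$. Let $\ct$ be the topology induced on $E_1$ by $\cp(E,\tau)$.

We show that $E_1$ is a $G_\delta$ subset of $\cm$. The argument is the classical one for compact convex sets \cite[Proposition 1.3]{Ph}, with tightness in place of compactness. Let $\rho$ be a metric for $\cp(E,\tau)$. Then $\cm\setminus E_1$ is the union of the sets
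$$F_n:=\{\tfrac12(\xi+\eta):\ \xi,\eta\in\cm,\ \rho(\xi,\eta)\geqslant1/n\}.$$
Suppose that $\zeta_j=\frac12(\xi_j+\eta_j)$ converges to $\zeta$, with $\xi_j,\eta_j\in\cm$ and $\rho(\xi_j,\eta_j)\geqslant1/n$. By Prokhorov's theorem $(\zeta_j)_j$ is tight. Since $\xi_j,\eta_j\leqslant2\zeta_j$, the sequences $(\xi_j)_j$ and $(\eta_j)_j$ are tight too. Along a subsequence they converge to some $\xi,\eta\in\cm$ with $\rho(\xi,\eta)\geqslant1/n$ and $\zeta=\frac12(\xi+\eta)$. Hence each $F_n$ is closed and $\ct$ is Polish.

The topology $\ct$ is generated by countably many maps $\xi\mapsto\xi(g_k)$, with $0\leqslant g_k\in bC(E,\tau)$. By \eqref{eq:sat} these are the potentials $U^1_1g_k$, where $g_k$ is extended by zero. In particular $\ct$ is compatible with $\cb_1$.

$(i)$ The statements about paths follow from Lemma \ref{lem:pot} $(i)$, applied to $X^1$ and to $X$. By \eqref{eq:sat}, $U^1_\alpha f$ is $\ct$-continuous whenever $f|_E\in bC(E,\tau)$. This is the case for $f\in\mathcal H$. It is also the case for $f\in bC(E_1)$, because the functions $U_1g_k$ are $\tau$-continuous and thus $\ct|_E\subset\tau$.

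$(ii)$ $(a)\to(b)$. Let $f\in bC(E_1)$. By Lemma \ref{lem:pot} $(ii)$, $t\mapsto T^1_tf(y)$ is continuous for $y\in E$. If $z\in E_1$ and $t>\varepsilon>0$, then (S3) gives $T^1_tf(z)=\int_ET^1_{t-\varepsilon}f(y)\,T^1_\varepsilon(z,\mathrm dy)$. So $t\mapsto T^1_tf(z)$ is continuous on $(0,\infty)$. It is continuous at $0$ because the paths are right continuous. By $(i)$ we may apply Lemma \ref{lem:pot} $(iii)$ to $X^1$, and this gives $(b)$.

$(b)\to(c)$. Take $\ct|_E$. For probabilities carried by $E$, weak convergence in $E_1$ is the same as weak convergence in $E$.

$(c)\to(a)$. Let $d\leqslant1$ be a metric for the topology in $(c)$, and put $\psi(r,y):=\int d(y,y')\,T_r(y,\mathrm dy')$. For each $y_0$ we have $|\psi(r,y)-T_r(d(y_0,\cdot))(y)|\leqslant d(y,y_0)$, so $\psi$ is jointly continuous. Also $\psi(0,\cdot)=0$. As $s\nearrow t$, the measures $\delta_{t-s}\otimes T_s(x,\cdot)$ converge weakly to $\delta_0\otimes T_t(x,\cdot)$. Therefore
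$$\Ee^x d(X_s,X_t)=\int\psi(t-s,y)\,T_s(x,\mathrm dy)\longrightarrow0 .$$
Thus $X_t$ is the $\Pp^x$-a.s.\ limit of $X_{s_n}$ for some $s_n\nearrow t$ with $s_n<t$, and (C) follows.
\end{proof}

\begin{cor}
Every Hunt process is obtained from a right process with Feller transition function on a Polish space by deleting a polar set and changing the topology.
\end{cor}

\begin{rem}
Condition (C) is a real restriction. It fails for the uniform motion to the right on $[-1,0)$ which, on reaching $0$, jumps to one of two traps with equal probabilities. By Theorem \ref{thm:main}, no compatible topology makes this process Feller.
\end{rem}

\section{Semi-dynamical systems and jointly continuous flows}\label{sec3}

As in \cite{BBC}, a \emph{semi-dynamical system} on $(E,\cb)$ is a family $\Phi=(\Phi_t)_{t\geqslant0}$ of measurable maps of $E$ such that $\Phi_0=\mathrm{id}$, $\Phi_{t+s}=\Phi_t\circ\Phi_s$, and $\lim_{t\searrow0}f\circ\Phi_t=f$ pointwise for all $f$ in some countable subset of $bp\cb$ which separates the points. The trajectories are right continuous in the topology generated by this subset. Hence $\Phi$ is jointly measurable, and it is a deterministic right process. Its transition function $\Ss$ is given by $S_tf=f\circ\Phi_t$, and its resolvent is denoted by $(V_\alpha)_{\alpha>0}$. The Feller property of $\Ss$ means exactly that $(t,x)\mapsto\Phi_t(x)$ is jointly continuous.

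\paragraph{Entrance paths.}
The saturation of $\Phi$ has a concrete description. An \emph{entrance path} is a map $\gamma:(0,\infty)\to E$ such that $\gamma(t+s)=\Phi_s(\gamma(t))$ for all $s,t>0$.

Let $z\in E_1$. By (S3) and the Markov property, $X^1_t=\Phi_{t-s}(X^1_s)$ $\Pp^z$-a.s.\ for $0<s<t$. By Blumenthal's zero-one law, $X^1_t$ is $\Pp^z$-a.s.\ equal to a constant $\Phi^1_t(z)\in E$. With $\Phi^1_0=\mathrm{id}$ we get a semi-dynamical system $\Phi^1$ on $E_1$ which extends $\Phi$, and
\begin{equation}\label{eq:polar}
\Phi^1_t(E_1)\subset E\quad\text{for all }t>0 .
\end{equation}
The entrance path $\gamma_z(t):=\Phi^1_t(z)$ determines $z$, since $z=\int_0^\infty e^{-t}\delta_{\gamma_z(t)}\d t$ by \eqref{eq:sat}.

Conversely, let $\gamma$ be an entrance path and $\xi:=\int_0^\infty e^{-t}\delta_{\gamma(t)}\d t\in\cm$. For $t>0$ the measure $\xi S_t=\delta_{\gamma(t)}V_1$ is extreme in $\cm$. So, if $\xi=\frac12(\eta+\eta')$ with $\eta,\eta'\in\cm$, then $\eta S_t=\eta'S_t$, and letting $t\searrow0$ we get $\eta=\eta'$. Hence $\xi\in E_1$. Moreover $\gamma_\xi=\gamma$, because $\delta_{\gamma_\xi(t)}V_1=\xi S_t$. Thus \emph{$E_1$ is the set of all entrance paths, $\Phi^1$ is the shift, and $E_1\setminus E$ consists of the paths which have no initial point in $E$.}

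A function $h$ on $E_1$ is \emph{continuous along trajectories} if $t\mapsto h(\Phi^1_t(z))$ is continuous on $[0,\infty)$ for each $z\in E_1$.

\begin{thm}\label{thm:flow}
For every semi-dynamical system $\Phi$ there is a compatible Polish topology on $E_1$ in which $\Phi^1$ is jointly continuous. Given countably many functions $h_k\in b\cb_1$ which are continuous along trajectories, the topology can be chosen so that they are all continuous.
\end{thm}

\begin{proof}
Condition (C) holds, so Theorem \ref{thm:main} with $\mathcal H=\{h_k\}_k$ gives a Polish topology $\ct$ in which $\Phi^1$ is jointly continuous and all the functions $V^1_\alpha h_k$ are continuous. Endow $C([0,\infty))$ with locally uniform convergence and consider the measurable injection
$$J:E_1\to(E_1,\ct)\times C([0,\infty))^{\N},\qquad J(z):=\bigl(z,(h_k(\Phi^1_\cdot(z)))_k\bigr).$$
Its range is closed. Indeed, if $J(z_n)\to(z,(w_k)_k)$, then for all $\alpha>0$
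$$\int_0^\infty e^{-\alpha t}w_k(t)\d t=\lim_nV^1_\alpha h_k(z_n)=V^1_\alpha h_k(z),$$
so the continuous functions $w_k$ and $h_k(\Phi^1_\cdot(z))$ coincide. The topology pulled back by $J$ is therefore Polish and compatible, and it makes each $h_k$ continuous. The map $J$ carries $\Phi^1$ into the product of $\Phi^1$ with the shifts on $C([0,\infty))$, and this product is jointly continuous.
\end{proof}

\begin{rem}
Restricting the topology to $E$ we recover \cite[Theorem 2.4]{BBC}. The tightness of the capacities stated there follows because $\Phi([0,n]\times K)$ is compact for compact $K$. Joint continuity in a merely Lusin topology can also be read off from the proof in \cite{BBC}; the substance of Theorem \ref{thm:flow} is completeness.
\end{rem}

\subsection{Polish topologies on the original space}

\begin{thm}\label{thm:crit}
For a semi-dynamical system $\Phi$ on $(E,\cb)$ the following are equivalent.
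\begin{enumerate}
\item[(i)] $\Phi$ is jointly continuous in some compatible Polish topology on $E$.
\item[(ii)] $\Phi$ is separately continuous in some compatible Polish topology on $E$.
\item[(iii)] $E_1\setminus E=\bigcup_k[h_k=0]$ for a sequence of functions $h_k\in b\cb_1$ which are continuous along trajectories.
\item[(iv)] $E$ is a $G_\delta$ set in some compatible Polish topology on $E_1$ in which $\Phi^1$ is jointly continuous.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:flow} gives $(iii)\to(iv)$, and $(iv)\to(i)\to(ii)$ are clear.

$(ii)\to(iii)$. Let $d$ be a complete metric for the topology in $(ii)$. Each $\gamma_z$ is $d$-continuous on $(0,\infty)$. We claim that
\begin{equation}\label{eq:cauchy}
z\in E\iff\lim_{s,t\searrow0}d(\gamma_z(s),\gamma_z(t))=0 .
\end{equation}
The direct implication is the continuity of the trajectories at $0$. Conversely, by completeness $\gamma_z(s)$ converges to some $x\in E$ as $s\searrow0$. Then $\Phi_t(x)=\lim_{s\searrow0}\gamma_z(t+s)=\gamma_z(t)$ for all $t>0$, so $z=x$.

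For $k\geqslant1$ define
$$F_{k,z}(s,t):=s\vee t+\bigl(\tfrac1k-d(\gamma_z(s),\gamma_z(t))\bigr)^+,\qquad h_k(z):=\inf_{s,t>0}F_{k,z}(s,t).$$
The function $F_{k,z}$ is continuous on $(0,\infty)^2$, so the infimum may be taken over rationals. Hence $h_k$ is measurable, and $0\leqslant h_k\leqslant1/k$. We have $h_k(z)=0$ exactly when $\limsup_{s,t\searrow0}d(\gamma_z(s),\gamma_z(t))\geqslant1/k$. By \eqref{eq:cauchy}, $E_1\setminus E=\bigcup_k[h_k=0]$.

It remains to check continuity along trajectories. We have
$$h_k(\Phi^1_r(z))=a(r)-r,\quad\text{where }a(r):=\inf_{s,t>r}F_{k,z}(s,t).$$
The function $a$ is nondecreasing. It is right continuous on $[0,\infty)$, since $(r,\infty)^2$ is the union of the sets $(r',\infty)^2$, $r'>r$. Let now $r>0$ and $r_n\nearrow r$. Choose $s_n,t_n>r_n$ with $F_{k,z}(s_n,t_n)\leqslant a(r_n)+1/n$. These sequences are bounded because $s\vee t\leqslant F_{k,z}(s,t)$. A limit point $(s,t)$ lies in $[r,\infty)^2$, and the continuity of $F_{k,z}$ gives $a(r)\leqslant F_{k,z}(s,t)\leqslant\lim_na(r_n)$. So $a$ is also left continuous.
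\end{proof}

\begin{cor}\label{cor:inj}
If every $\Phi_t$ is injective, then $\Phi$ is jointly continuous in a compatible Polish topology on $E$.
\end{cor}

\begin{proof}
Each $\Phi^1_t$ is injective, since $\Phi^1_t(z)=\Phi^1_t(z')$ implies $\Phi_t\circ\gamma_z=\Phi_t\circ\gamma_{z'}$. Put $Z:=E_1\setminus E$. By injectivity and \eqref{eq:polar},
\begin{equation}\label{eq:inj}
\text{if }y\in E_1,\ z\in Z,\text{ and }\Phi^1_s(y)=\Phi^1_t(z),\text{ then }s\leqslant t\text{ and }y=\Phi^1_{t-s}(z).
\end{equation}
Hence $(t,z)\mapsto\Phi^1_t(z)$ is injective on $[0,\infty)\times Z$, so it is an isomorphism onto a set $A\in\cb_1$. By \eqref{eq:inj}, a trajectory starting outside $A$ never meets $A$. Set $h(\Phi^1_t(z)):=t\wedge1$ for $z\in Z$, and $h:=1$ outside $A$. Then $h$ is measurable and continuous along trajectories, and $[h=0]=Z$. Apply Theorem \ref{thm:crit}.
\end{proof}

\subsection{A flow with no Polish topology}

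Let $E$ be the set of right continuous functions $\omega:[0,\infty)\to\{0,1\}$ with finitely many jumps in each bounded interval, and let $\cb$ be generated by the evaluations. This is the Skorokhod space over $\{0,1\}$ with its Borel sets, hence a Lusin measurable space. The shift $\Phi_t(\omega):=\omega(t+\cdot)$ is a semi-dynamical system, as one sees using the evaluations at rational times.

\begin{prop}\label{prop:zeno}
There is no compatible Polish topology on $E$ in which all the maps $\Phi_t$ are continuous.
\end{prop}

\begin{proof}
Suppose that $d$ is a complete metric for such a topology. We first show, by an argument of the type used in \cite{CM}, that the trajectories are continuous. Let $\gamma(s)=\Phi_s(\omega)$, $t>0$, and $\varepsilon_n\to0$. Since $\gamma$ is Borel, Lusin's theorem shows that $\gamma(\cdot+\varepsilon_n)\to\gamma$ in measure on $(t/2,t)$. So, along a subsequence, $\gamma(s+\varepsilon_n)\to\gamma(s)$ for some $s\in(t/2,t)$. Applying $\Phi_{t-s}$ we get $\gamma(t+\varepsilon_n)\to\gamma(t)$ along that subsequence. Thus $\gamma$ is continuous on $(0,\infty)$. As $\Phi_1$ is onto, all trajectories are continuous on $[0,\infty)$.

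Fix $\omega_0\in E$. Given $\omega_n$, let $\omega_n'$ be equal to $1-\omega_n(0)$ on $[0,1)$ and satisfy $\Phi_1(\omega_n')=\omega_n$. By the continuity of its trajectory at time $1$, we can choose $\ell_n\in(0,2^{-n})$ such that
$$\omega_{n+1}:=\Phi_{1-\ell_n}(\omega'_n)\quad\text{satisfies}\quad d(\omega_{n+1},\omega_n)<2^{-n}.$$
Then $\Phi_{\ell_n}(\omega_{n+1})=\omega_n$ and $\omega_{n+1}(0)=1-\omega_n(0)$. By completeness $\omega_n$ converges to some $\omega\in E$. Put $t_n:=\sum_{j\geqslant n}\ell_j$. For $m\geqslant n$ we have $\Phi_{t_n-t_m}(\omega_m)=\omega_n$, hence $\Phi_{t_n}(\omega_m)=\Phi_{t_m}(\omega_n)$. Letting $m\to\infty$ gives $\Phi_{t_n}(\omega)=\omega_n$. So $\omega(t_n)=\omega_n(0)$ alternates between $0$ and $1$ while $t_n\searrow0$. This contradicts the right continuity of $\omega$.
\end{proof}

Consequently, ``Lusin'' cannot be replaced by ``Polish'' in \cite[Theorem 2.4]{BBC}, and $E_1$ cannot be replaced by $E$ in Theorem \ref{thm:main} $(ii)(b)$ or in Theorem \ref{thm:flow}.

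\section{Semi-dynamical system driving a right process}\label{sec4}

Let $X$ be a right process and $\Phi$ a semi-dynamical system on $(E,\cb)$. Our only hypothesis is
\begin{equation}\label{eq:comm}
S_sT_t=T_tS_s\quad\text{for all }s,t\geqslant0 .
\end{equation}
Then $T^\Phi_t:=S_tT_t$ defines a transition function $\Tt^\Phi$, whose resolvent is denoted by $(W_\alpha)_{\alpha>0}$.

Let $\cb^0(\Tt)$ be the set of $f\in b\cb$ such that $T_tf\to f$ pointwise as $t\searrow0$. Dynkin's weak generator $L$ of $\Tt$ has domain $\cd(L)=U_\alpha(\cb^0(\Tt))$ for any $\alpha>0$, and $LU_\alpha f=\alpha U_\alpha f-f$; see \cite{Dy}. Let $D$ and $L^\Phi$ be the weak generators of $\Ss$ and $\Tt^\Phi$, and put
$$\cC:=\cb^0(\Tt)\cap\cb^0(\Ss),\qquad\cd:=U_1V_1(\cC).$$
By \eqref{eq:comm} and dominated convergence, $U_\alpha$, $V_\alpha$, and $W_\alpha$ preserve $\cC$, hence also $\cd$. The resolvent equation then gives $\cd=U_\alpha V_\beta(\cC)$ for all $\alpha,\beta>0$. In the setting of \cite[Theorem 4.1]{BBC}, $\cd$ contains the domain $U_\alpha V_\beta(bC(E))$ used there.

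\begin{thm}\label{thm:drive}
Assume \eqref{eq:comm} and let $X^\Phi_t=\Phi_t(X_t)$.
\begin{enumerate}
\item[(i)] There is a compatible topology $\ct$ on $E$ in which $\Phi$ is jointly continuous and $X$ is a right process, and a Hunt process if it was one. If $X$ satisfies {\rm(C)}, then $\Tt$ and $\Tt^\Phi$ are Feller for $\ct$.
\item[(ii)] In every compatible topology in which $\Phi$ is jointly continuous and $X$ is a right (resp.\ Hunt) process, $X^\Phi$ is a right (resp.\ Hunt) process with transition function $\Tt^\Phi$.
\item[(iii)] $\cd\subset\cd(L)\cap\cd(D)\cap\cd(L^\Phi)$ and $L^\Phi=L+D$ on $\cd$. In particular, for $Y=X^\Phi$,
\begin{equation}\label{eq:mart}
u(Y_t)-\int_0^t(L+D)u(Y_r)\d r\quad\text{is a martingale for all }u\in\cd .
\end{equation}
Conversely, every progressively measurable $E$-valued process $Y$ satisfying \eqref{eq:mart}, on any filtered probability space, is Markov with transition function $\Tt^\Phi$.
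\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ A finite measure $\nu$ is determined by $\nu U_1$. Indeed, $\nu U_1$ determines all $\nu U_\alpha$ by the resolvent equation, and $\alpha\nu U_\alpha\to\nu$ weakly as $\alpha\to\infty$. The same holds for $V_1$, so
\begin{equation}\label{eq:injUV}
\nu\longmapsto\nu U_1V_1\ \text{ is injective on finite measures.}
\end{equation}
Let $\tau$ be given by Lemma \ref{lem:top} for the kernels $qU_q$, $qV_q$, and $S_q$, with $q>0$ rational. All $U_\alpha$ and $V_\alpha$ preserve $bC(E,\tau)$. Let $\ct$ be the topology pulled back by the injection $x\mapsto\delta_xU_1V_1\in\cp(E,\tau)$. It is generated by countably many functions $u_k=U_1V_1g_k$ with $0\leqslant g_k\in bC(E,\tau)$, so Lemma \ref{lem:pot} $(i)$ applies. By the resolvent equations,
\begin{equation}\label{eq:UV}
U_\alpha V_\beta f\ \text{ is $\ct$-continuous for all }f\in bC(E,\tau)\text{ and }\alpha,\beta>0 .
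\end{equation}
In particular $S_qu_k=U_1V_1S_qg_k$ is $\ct$-continuous for rational $q$. Moreover, since $u_k=V_1U_1g_k$, we have $\|S_tu_k-S_su_k\|_\infty\leqslant2\|g_k\|_\infty|t-s|$. Hence $(t,x)\mapsto u_k(\Phi_t(x))$ is continuous for all $k$, that is, $\Phi$ is jointly continuous.

Let $u$ belong to the cone $\calr$ of Lemma \ref{lem:pot}. Then $u\in bC(E,\tau)$ and $\|S_tu-u\|_\infty\leqslant Ct$ for some $C$, since these properties are preserved by positive linear combinations and minima. Therefore $\beta U_\alpha V_\beta u\to U_\alpha u$ uniformly as $\beta\to\infty$, and $U_\alpha u$ is $\ct$-continuous by \eqref{eq:UV}. Under (C), Lemma \ref{lem:pot} shows that $\Tt$ is Feller. So is $\Tt^\Phi$, because $T^\Phi_tf(x)=T_tf(\Phi_t(x))$.

$(ii)$ By the joint continuity of $\Phi$, right continuity, existence of left limits, and quasi-left continuity pass from $X$ to $X^\Phi$. Let $\sigma$ be a finite stopping time and $f\in b\cb$. Since $\sigma$ is $\cf_\sigma$-measurable, the strong Markov property of $X$ and \eqref{eq:comm} give
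$$\Ee^x[f(\Phi_{\sigma+t}(X_{\sigma+t}))\,|\,\cf_\sigma]=T_tS_{r+t}f(X_\sigma)\big|_{r=\sigma}=T^\Phi_tf(X^\Phi_\sigma).$$
So $X^\Phi$ is strong Markov. (Shift operators are obtained by passing to the canonical realization.)

$(iii)$ Let $u=U_1V_1f$ with $f\in\cC$. Since $V_1f,U_1f\in\cC$, we have $u\in\cd(L)\cap\cd(D)$, $Lu=u-V_1f$, and $Du=u-U_1f$. Splitting the integral $u=\int_0^\infty\!\int_0^\infty e^{-s-t}S_sT_tf\d s\d t$ along the diagonal, we get
$$u=W_2(U_1f+V_1f).$$
Now $T^\Phi_tV_1f-V_1f=T_t(S_tV_1f-V_1f)+(T_tV_1f-V_1f)$. As $t\searrow0$ the first term tends to $0$ uniformly and the second one pointwise. Thus $V_1f\in\cb^0(\Tt^\Phi)$, and symmetrically $U_1f\in\cb^0(\Tt^\Phi)$. Hence $u\in\cd(L^\Phi)$ and $L^\Phi u=2u-U_1f-V_1f=Lu+Du$. Dynkin's formula gives \eqref{eq:mart} for $X^\Phi$.

For the converse we use the resolvent argument of \cite[Ch.\ 4, \S4]{EK}. Fix $s\geqslant0$ and an event $A$ in the filtration of $Y$ at time $s$, and put $\nu_t:=\Pp(A,\,Y_{s+t}\in\cdot)$. Let $g\in\cd$ and $\lambda>0$. Then $u:=W_\lambda g\in\cd$ and $(L+D)u=\lambda u-g$. So $\nu_t(u)=\nu_0(u)+\int_0^t\nu_r(\lambda u-g)\d r$, and therefore
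$$\int_0^\infty e^{-\lambda t}\nu_t(g)\d t=\nu_0(u)=\int_0^\infty e^{-\lambda t}\nu_0(T^\Phi_tg)\d t .$$
Both $\nu_t(g)$ and $\nu_0(T_t^\Phi g)$ are continuous in $t$, because $g\in\cd$; hence they are equal. Since $\cC\supset bC(E,\ct)$, the set $\cd$ determines finite measures by \eqref{eq:injUV}. We conclude that $\nu_t=\nu_0T^\Phi_t$, which is the asserted Markov property.
\end{proof}

\begin{rem}
In \cite[Theorem 4.1]{BBC} commutation is formulated as $DL=LD$ on a common domain, while the proof uses \eqref{eq:comm}. The former condition is not sufficient by itself. Take $E=\R$, $\Phi_t(x)=x+t$, and $X_t(x)=h^{-1}(h(x)+t)$, where $h$ is a singular increasing homeomorphism of $\R$. If $u$ is in the domains of both generators, then $u$ and $u\circ h^{-1}$ are locally absolutely continuous, so $u$ is constant. The generators thus commute trivially. If $X^\Phi$ had transition function $(S_tT_t)_{t\geqslant0}$, then $\Phi_t$ and $X_t$ would commute for each $t$. Then $\Phi_s$ and $X_t$ would commute for rational $s/t$, and by continuity for all $s,t$. This forces $h$ to be affine, a contradiction.
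\end{rem}

\section{Multiplicative $L^p$-semigroups and proper flows}\label{sec5}

Let $\mu$ be a $\sigma$-finite measure on $(E,\cb)$ and $p\in[1,\infty)$. Following \cite{BBC}, a bounded operator $\bS$ on $L^p=L^p(E,\mu)$ is \emph{Markovian} if $0\leqslant f\leqslant1$ implies $0\leqslant\bS f\leqslant1$, and $\bS f_n\nearrow1$ for some $f_n\in L^p$ with $f_n\leqslant1$. It is \emph{multiplicative} if $\bS(fg)=\bS f\,\bS g$ for $f,g\in L^p\cap L^\infty$. A continuous map is \emph{proper} if preimages of compact sets are compact.

\begin{thm}\label{thm:Lp}
Let $(\bS_t)_{t\geqslant0}$ be a $C_0$-semigroup of multiplicative Markovian operators on $L^p(E,\mu)$. Then there are a compatible locally compact Polish topology on $E$, for which $\mu$ is a Radon measure, and a jointly continuous flow $(\Phi_t)_{t\geqslant0}$ of proper maps of $E$, such that
$$\bS_tf=f\circ\Phi_t\quad\mu\text{-a.e.\ for all }f\in L^p\text{ and }t\geqslant0 .$$
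The topology can be taken compact if $\mu$ is finite, and such that $\mu$ has full support if $\mu$ is not carried by a countable set.
\end{thm}

\begin{proof}
\emph{Step 1: point maps.} If $\mu(A)<\infty$ then $\bS_t1_A$ is idempotent, so it is the indicator of a set $H_t(A)$. The map $H_t$ preserves intersections, disjoint unions, and monotone limits. By $\sigma$-finiteness it extends to a $\sigma$-homomorphism from $\cb$ to $\cb$ modulo null sets; we have $H_t(E)=E$ because $\bS_t$ is Markovian. By Sikorski's theorem \cite[15.9]{Ke}, such a homomorphism is of the form $A\mapsto\phi_t^{-1}(A)$ for a measurable map $\phi_t:E\to E$. Thus
$$\bS_tf=f\circ\phi_t\quad\text{and}\quad\mu\circ\phi_t^{-1}\leqslant\|\bS_t\|^p\mu .$$

If $\mu(\{a\})>0$, then $t\mapsto\bS_t1_{\{a\}}(a)$ is continuous with values in $\{0,1\}$, so $\phi_t(a)=a$ for all $t$. Hence, if $\mu$ is carried by a countable set, the identity flow works. For finite $\mu$ take any compatible compact topology. For infinite $\mu$ take the topological sum of the discrete set of atoms and of its complement, endowed with a compatible compact topology. From now on $\mu$ is not carried by a countable set.

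\emph{Step 2: a compact model.} Let $\Ll$ be the space of sequences $w=(w_n)_{n\geqslant0}$ of $1$-Lipschitz functions on $[0,\infty)$ with $w_0\geqslant0$ and $0\leqslant w_n\leqslant1$ for $n\geqslant1$, endowed with locally uniform convergence of each coordinate. The sets $[w_0(0)\leqslant R]$ are compact, so $\Ll$ is locally compact and Polish. The shift $\theta_tw:=w(t+\cdot)$ is jointly continuous, and each $\theta_t$ is proper because $w_0(0)\leqslant w_0(t)+t$. Let $K$ be the compact set $[w_0\equiv0]$.

Choose $f_1\in L^p$ with $0<f_1\leqslant1$ and put $u_1:=\int_0^1\bS_sf_1\d s$. Let $u_2,u_3,\dots$ enumerate the functions $\int_0^{1/j}\bS_s1_A\d s$, where $j\geqslant1$ and $A$ runs through a countable separating family of sets of finite measure. Then $0\leqslant u_n\leqslant1$ and $|\bS_tu_n-\bS_su_n|\leqslant|t-s|$ a.e. Also $j\int_0^{1/j}\bS_s1_A\d s\to1_A$ in $L^p$, hence a.e.\ along a subsequence. So, after fixing versions, there is a conull set $E_0\in\cb$ on which the $u_n$ separate the points and the functions $\Q_+\ni q\mapsto\bS_qu_n(x)$ are $1$-Lipschitz with values in $[0,1]$.

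Let $\pi(x)_n$, $n\geqslant1$, be the continuous extensions of these functions, and $\pi(x)_0:=0$. Then $\pi:E_0\to K$ is a measurable injection, and $\pi(\cdot)_n(t)=\bS_tu_n$ a.e.\ for every real $t\geqslant0$. Consequently, with $m:=\mu\circ\pi^{-1}$,
\begin{equation}\label{eq:equiv}
\pi\circ\phi_t=\theta_t\circ\pi\ \ \mu\text{-a.e.}\quad\text{and}\quad m\circ\theta_t^{-1}\leqslant\|\bS_t\|^pm,\qquad t\geqslant0 .
\end{equation}

\emph{Step 3: making the measure Radon.} This step is skipped if $\mu$ is finite. Let
$$G:=\{w\in K:\ w_1(t)>0\text{ for all }t\geqslant0\}.$$
This is a Borel set with $\theta_tG\subset G$. We have $\bS_sf_1=f_1\circ\phi_s>0$ a.e., so for $t\in[\frac j2,\frac{j+1}2]$
$$\bS_tu_1\geqslant\int_{(j+1)/2}^{(j+2)/2}\bS_sf_1\d s>0\quad\text{a.e.}$$
Therefore $G$ is $m$-conull. Every compact subset of $G$ has finite measure, since the continuous function $w\mapsto w_1(0)$ is positive on $G$ and belongs to $L^p(m)$. As $m$ is $\sigma$-finite, there are compact sets $K_1\subset K_2\subset\dots\subset G$ with conull union. For $w\in K$ define
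$$r(w):=\inf\{n+s+t:\ n\geqslant1,\ s,t\geqslant0,\ \theta_sw\in\theta_tK_n\}\in[1,\infty].$$
By compactness the sets $[r\leqslant R]$ are closed, so $r$ is Borel. It is finite on $\bigcup_nK_n$. If $\theta_sw\in\theta_tK_n$ then $\theta_s\theta_hw\in\theta_{t+h}K_n$, hence $r(\theta_hw)\leqslant r(w)+h$. Directly from the definition, $r(w)\leqslant r(\theta_hw)+h$. So $[r<\infty]$ is a conull set, stable under the shifts, on which $r$ is $1$-Lipschitz along trajectories.

If $N$ is an integer and $r(w)<N$, then $\theta_Nw$ belongs to $C_N:=\bigcup_{0\leqslant t\leqslant2N}\theta_tK_N$, which is a compact subset of $G$. By \eqref{eq:equiv},
$$m([r<N])\leqslant\|\bS_N\|^p\,m(C_N)<\infty .$$
We now shrink $E_0$ to $\pi^{-1}([r<\infty])$ and replace the coordinate $\pi(x)_0=0$ by the function $t\mapsto r(\theta_t\pi(x))$. We obtain a measurable injection of $E_0$ into $\Ll$, again denoted by $\pi$. It still satisfies \eqref{eq:equiv}, and its image measure $m$ is now finite on compact sets.

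\emph{Step 4: return to $E$.} Let $F\subset\Ll$ be the support of $m$. It is locally compact, and compact if $\mu$ is finite. By \eqref{eq:equiv} the open set $\theta_t^{-1}(\Ll\setminus F)$ is null, so $\theta_tF\subset F$. The restriction of $\theta_t$ to $F$ is proper. Shrinking $E_0$ by a null set, we may assume that $\pi(E_0)\subset F$.

The set $E_0$ is uncountable, so it splits into continuum many uncountable measurable sets, and one of them is null. Remove this set from $E_0$. Then $E\setminus E_0$ and $F\setminus\pi(E_0)$ are uncountable Lusin measurable spaces. Hence $\pi|_{E_0}$ extends to a measurable isomorphism $\pi:E\to F$, which carries $\mu$ to $m$. Transport the topology of $F$ to $E$ and put $\Phi_t:=\pi^{-1}\circ\theta_t\circ\pi$. By \eqref{eq:equiv}, $\Phi_t=\phi_t$ $\mu$-a.e.
\end{proof}

\begin{rem}
$(i)$ Since the flow is proper, $(\bS_t)_{t\geqslant0}$ is induced by a semigroup of Markovian kernels on $E$ which preserves $C_0(E)$ and $C_c(E)$.

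$(ii)$ Step 2 is a version of the classical embedding of a flow into a space of Lipschitz paths. For finite $\mu$, a compact model up to isomorphism was obtained by Edeko, Gerlach, and K\"uhner \cite{EGK}; see also \cite{EL} for Koopman groups. Locally compact Radon models for infinite measure-preserving \emph{group} actions are due to Hoareau and Le Ma\^itre \cite{HL}. Step 3 handles an infinite measure together with maps that need not be invertible or measure preserving.
\end{rem}

\section*{Appendix}

\begin{proof}[(A.1) Proof of Lemma \ref{lem:top}]
We use two facts. A Borel map from a Polish space into a second countable space becomes continuous in a finer Polish topology with the same Borel sets \cite[13.11]{Ke}. An increasing sequence of compatible Polish topologies generates a compatible Polish topology \cite[13.3]{Ke}.

Let $\tau_0$ be a compatible Polish topology making all $f_k$ continuous. Given $\tau_n$, choose a compatible Polish topology $\tau_{n+1}\supset\tau_n$ for which the Borel map $x\mapsto(N_k(x,\cdot))_k\in\cp(E,\tau_n)^{\N}$ is continuous. Let $\tau$ be generated by all $\tau_n$. A $\tau$-open set $G$ is the increasing union of its $\tau_n$-interiors $G_n$. Each $N_k1_{G_n}$ is $\tau$-lower semicontinuous, hence so is $N_k1_G=\sup_nN_k1_{G_n}$. By the portmanteau theorem, $x\mapsto N_k(x,\cdot)$ is continuous from $(E,\tau)$ to $\cp(E,\tau)$.
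\end{proof}

\begin{proof}[(A.2) Proof of Lemma \ref{lem:pot}]
$(i)$ Excessive functions are a.s.\ right continuous along the paths of a right process. So $X$ is right continuous for $\ct$. Let $u=U_1g$ be one of the $u_k$. Then $e^{-t}u(X_t)+\int_0^te^{-s}g(X_s)\d s$ is a bounded right continuous martingale. Hence $u(X)$ has left limits, and for every bounded predictable time $\sigma>0$
\begin{equation}\tag{$*$}\label{eq:left}
u(X)_{\sigma-}=\Ee^x[u(X_\sigma)\,|\,\cf_{\sigma-}].
\end{equation}
Suppose that $X$ is a Hunt process, with left limits $X_{t-}$ in its original topology. Then $X_\sigma=X_{\sigma-}$ a.s., so $u(X)_{\sigma-}=u(X_{\sigma-})$ a.s. Both $u(X)_{t-}$ and $u(X_{t-})$ are predictable processes, and by the section theorem \cite[Ch.\ IV]{DM} they are indistinguishable. This holds for every $u_k$. Therefore a.s.\ $X_{t-}$ is also the left limit for $\ct$, for all $t>0$, and quasi-left continuity for $\ct$ follows.

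$(ii)$ Under (C), \eqref{eq:left} with $\sigma=t$ gives $u_k(X)_{t-}=u_k(X_t)$ $\Pp^x$-a.s.\ for all $k$. So $X$ is a.s.\ $\ct$-continuous at each fixed time, and dominated convergence applies.

$(iii)$ Let $x_n\to x$, $t_n\to t$, and $u\in\calr$. Put $h_n(s):=e^{-s}T_su(x_n)$ and $h(s):=e^{-s}T_su(x)$. Every $u\in\calr$ satisfies $e^{-s}T_su\leqslant u$, so these functions are nonincreasing; they are uniformly bounded, and $h$ is continuous. The Laplace transforms $U_{1+\alpha}u(x_n)$ of the $h_n$ converge to that of $h$. By Helly's selection theorem and the uniqueness of Laplace transforms, $h_n\to h$ pointwise on $(0,\infty)$. Also $h_n(0)=u(x_n)\to h(0)$. Monotone functions converging pointwise to a continuous function converge locally uniformly. Hence
$$T_{t_n}u(x_n)\longrightarrow T_tu(x)\quad\text{for all }u\in\calr .$$
Embed $E$ into $\prod_k[0,\|u_k\|_\infty]$ by $(u_k)_k$ and let $\overline E$ be its closure. The elements of $\calr-\calr$ extend continuously to $\overline E$, where they form a vector lattice which contains the constants and separates the points. By the Stone--Weierstrass theorem this lattice is dense in $C(\overline E)$. So $T_{t_n}(x_n,\cdot)\to T_t(x,\cdot)$ weakly on $\overline E$. All these measures are carried by $E$, so the convergence holds weakly on $(E,\ct)$.
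\end{proof}

\end{document}
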